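\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Op}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kh}{\hat{\slashed k}}
\newcommand{\Ql}{\overleftarrow Q}

\title{The one-loop map between $\gamma_5$ schemes in closed form: chiral gauge theories and the electroweak SMEFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive a closed formula for the one-loop map between naive dimensional regularization (NDR) and the Breitenlohner--Maison--'t Hooft--Veltman (BMHV) scheme in anomaly-free chiral gauge theories with scalars, including one insertion of an effective operator. It covers every operator of the Warsaw basis of the Standard Model Effective Field Theory (SMEFT) with the full dependence on the gauge couplings, whereas the existing SMEFT map assumes $g_1=g_2=0$. The formula holds for any gauge group and any pairing of chiralities in the evanescent kinetic term. It produces the symmetry-restoring counterterms together with the map, and no loop integral remains to be done. We recover several published results as special cases. We then give the electroweak shifts of the Yukawa couplings and of all bosonic dimension-six operators, as well as contributions to the dipole operators.}

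\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The Standard Model Effective Field Theory (SMEFT) \cite{Warsaw} describes the low-energy effects of heavy new particles, and its predictions are now routinely computed at loop level. Its interactions are chiral, so in dimensional regularization the meaning of each Wilson coefficient depends on the treatment of $\gamma_5$. Most calculations, including that of the two-loop renormalization group equations \cite{Born}, use naive dimensional regularization (NDR) \cite{NDR} with a reading point for traces \cite{KKS}. The Breitenlohner--Maison--'t Hooft--Veltman (BMHV) scheme \cite{BMHV} is consistent to all orders, but it breaks chiral gauge invariance, which has to be repaired by finite counterterms. A map between the two schemes is needed to combine results obtained in them.

Relations for four-top operators were found in Ref.~\cite{fourtop}. Di Noi, Gr\"ober and Olgoso \cite{DGO} then computed the one-loop map for the dimension-six SMEFT with an automated tool, and it has since been used to translate two-loop results \cite{twoloop}. Their map is restricted to $g_1=g_2=0$, where the gauge group is vector-like. The symmetry-restoring counterterms are by now known for renormalizable theories \cite{chiQED,CFV,OV,KSW}, for four-fermion operators \cite{FJV}, and for the whole dimension-six SMEFT \cite{FMT}. They do not determine the map, because a gauge-invariant difference from NDR remains after the symmetry is restored. To our knowledge this difference has not been given for the electroweak SMEFT as a whole, nor for a general effective theory.

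Here we obtain the entire one-loop difference between the schemes analytically, in Eq.~\eqref{master}. The result goes beyond Ref.~\cite{DGO} in three ways.
\begin{itemize}
\item The gauge interactions may be chiral, and the gauge group and representations are arbitrary.
\item The inserted operator may have any dimension, provided it is built from fermions, scalars, first derivatives of scalars and field strengths.
\item The BMHV action may pair physical fermions with each other, as in Refs.~\cite{DGO,OV}, or with sterile partners, as in Ref.~\cite{FMT}. The gauge field may have $d$ or four components.
\end{itemize}
The derivation rests on writing both schemes in terms of one vector-like Dirac operator that depends on a matrix $\omega$. The choice $\omega=1$ gives NDR, while an off-diagonal $\omega$ gives BMHV.

Several ingredients are taken from earlier work. The matrix $\omega$ is built from the spurion of Ref.~\cite{OV}. Removing $\gamma_5$ by a doubling or a symmetrization is an old device, see e.g.\ Refs.~\cite{FS,Cella}. Extracting finite terms from poles of evanescent quantities goes back to Bonneau \cite{Bonneau}. Master formulas for one-loop \emph{divergences} were developed in Refs.~\cite{tHooft,BV} and applied to the SMEFT in Ref.~\cite{Buchalla}.

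We define the theory and the schemes in Sec.~\ref{sec:frame}. The master formula is stated and derived in Sec.~\ref{sec:master}. In Sec.~\ref{sec:ex} we work through examples that can be compared with the literature. Sec.~\ref{sec:res} contains new electroweak shifts and a discussion of ambiguous traces, and we conclude in Sec.~\ref{sec:concl}.

\section{Framework}\label{sec:frame}

We work in $d=4-2\epsilon$ dimensions. A bar denotes four-dimensional components and a hat the remaining ones. We abbreviate
\begin{equation}
N=\hat g^\mu{}_\mu=-2\epsilon,\qquad \kappa=\frac1{16\pi^2},
\end{equation}
and use $\tr(\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma\gamma_5)=-4i\varepsilon^{\mu\nu\rho\sigma}$ and $\widetilde F^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$, with a four-dimensional $\varepsilon$ tensor.

\subsection{The theory}

Consider gauge fields $A^A_\mu$, real scalars $\phi_a$ and fermions $\psi=(\psi_L,\psi_R)^T$, with
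\begin{equation}
\Lag=-\tfrac14F^A_{\mu\nu}F^{A\mu\nu}+\tfrac12(D_\mu\phi)^2-V(\phi)+\bar\psi(i\slashed D-M)\psi+\Op .
\end{equation}
Sterile fields are added if necessary, so that $\psi_L$ and $\psi_R$ have equally many components. We treat $L,R$ as part of the flavour index. Chirality is then the constraint
\begin{equation}
\psi=\Pi\psi,\qquad \Pi=\tfrac12(1+\eta\gamma_5),\qquad \eta=\mathrm{diag}(-1,1),
\end{equation}
and no vertex contains $\gamma_5$. The matrix $M=m+Y_a\phi_a$ is Hermitian and off-diagonal in $L,R$. The covariant derivatives are $D_\mu\psi=(\partial_\mu-iA_\mu^At^A)\psi$ and $D_\mu\phi=(\partial_\mu+A^A_\mu\theta^A)\phi$, with $t^A=\mathrm{diag}(t_L^A,t_R^A)$. Gauge couplings are absorbed in the generators and structure constants, and $F_{\mu\nu}=F^A_{\mu\nu}t^A$. We assume anomaly cancellation,
\begin{equation}\label{anom}
\tr\big(\eta\,t^A\{t^B,t^C\}\big)=0 .
\end{equation}

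The operator $\Op$ is treated to first order. It is any gauge-invariant polynomial in $\psi,\bar\psi,\phi,D_\mu\phi$ and $F^A_{\mu\nu}$, with a fixed grouping of its spinors into bilinears. All operators of the Warsaw basis have this form, $\Op_{H\Box}$ after an integration by parts.\footnote{For bilinears $\psi^TC\psi$ we use $C\gamma^\mu C^{-1}=-\gamma^{\mu T}$ for all $d$ components.}

\subsection{One Dirac operator for both schemes}

Background fields are four-dimensional, so the hatted loop momentum $\hat k$ is conserved along the loop. With $P_\mu=iD_\mu$ for the four physical directions, define
\begin{equation}\label{K}
K_\omega=\slashed P-M+\omega\kh .
\end{equation}

In NDR all Dirac matrices are $d$-dimensional. The chiral projectors can be moved to the end of an open line, or to the reading point of a trace. On the way they only enforce the sequence of $L,R$ labels that the flavour matrices already encode. The NDR rules are therefore those of a vector-like theory with kinetic operator $K_1$, with $\Pi$ acting on external spinors and inserted once in each trace. A trace containing $\Op$ is read at $\Op$, as in Ref.~\cite{Born}. In the other traces the choice of vertex is immaterial, as we show in Sec.~\ref{sec:det}.

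In BMHV all Dirac matrices in vertices are four-dimensional. The propagator is regularized by $\bar\psi_L\Omega\,i\hat{\slashed\partial}\psi_R+\text{h.c.}$, where $\Omega$ is the unitary spurion of Ref.~\cite{OV}, to be set to one at the end. This is Eq.~\eqref{K} with
\begin{equation}
\omega=\begin{pmatrix}0&\Omega\\ \Omega^\dagger&0\end{pmatrix},\qquad\omega^2=1 .
\end{equation}
Now $K_\omega$ and all vertices anticommute with $\eta\gamma_5$, so again one $\Pi$ per line suffices. We write BMHV$_d$ when the bosonic sector is the same as in NDR, and BMHV$_4$ when the gauge field has only four components. In the latter case the bosonic operators may be continued with either $d$- or four-dimensional derivatives.

In both schemes we expand Dirac strings in antisymmetrized products \cite{DG}, subtract all poles in $\overline{\rm MS}$, and then go to four dimensions. The object to be computed is $\Delta\Lag$, defined through the one-loop 1PI actions by
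\begin{equation}\label{def}
\Gamma^{(1)}_{\rm NDR}=\Gamma^{(1)}_{\rm BMHV}+\int d^4x\,\Delta\Lag .
\end{equation}
No finite counterterms are included in $\Gamma^{(1)}_{\rm BMHV}$.

\subsection{Fluctuations}

We denote the fluctuations of $\psi,\phi,A$ by $\chi,\varphi,a$ and set $v^A=\theta^A\phi$. The gauge-fixing term is $-\frac12(D^\mu a^A_\mu-\zeta\,v^A\!\cdot\varphi)^2$; Refs.~\cite{OV,FMT} use $\zeta=0$. The ghost determinant is the same in all schemes and drops out of Eq.~\eqref{def}.

Collect the bosons in $\Phi^I=(\varphi_a,a_\mu^A)$, with metric $\Phi_I\Phi^I=\varphi^2-a^{A\mu} a^A_\mu$. After integrations by parts, the quadratic Lagrangian without $\Op$ is
\begin{equation}\label{L2}
\bar\chi K_\omega\chi+\tfrac12\Phi_I(Q^2-X)^I{}_J\Phi^J+\bar\chi\,\Xi_I\Phi^I+\Phi^I\bar\Xi_I\chi ,
\qquad \Xi^I=-(Y_a\psi,\ \gamma_\mu t^A\psi).
\end{equation}
Here $Q_\mu=i\cD_\mu$ has $d$ components. With $z=(1-\zeta)/2$,
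\begin{align}
\cD_\mu\varphi&=D_\mu\varphi+z\,v^Aa^A_\mu,\qquad
\cD_\mu a^A_\nu=D_\mu a^A_\nu+z\,g_{\mu\nu}\,v^A\!\cdot\varphi,\label{conn}\\
\Phi X\Phi&=\varphi V''\varphi+(\zeta^2-n_Az^2)(v^A\!\cdot\varphi)^2-(1-z^2)(v^Aa_\mu^A)^2\nonumber\\
&\quad+2(1+\zeta+z)\,a^{A\mu}D_\mu v^A\!\cdot\varphi+2f^{ABC}F^A_{\mu\nu}a^{B\mu}a^{C\nu},
\end{align}
where $n_A=4+N$ or $4$ is the number of components of the gauge field. The curvature on bosonic indices is defined by $[Q_\mu,Q_\nu]\Phi=i\cF_{\mu\nu}\Phi$. On $\Xi^I$ the derivative $Q_\mu$ acts with both the bosonic and the fermionic connection.

Let $\Op^{(2)}$ be the part of $\Op$ quadratic in the fluctuations. It follows from
\begin{equation}
\delta(D_\mu\phi)=\cD_\mu\varphi+(1-z)v^Aa^A_\mu+a^A_\mu\theta^A\varphi,\qquad
\delta F^A_{\mu\nu}=\cD_\mu a^A_\nu-\cD_\nu a^A_\mu+f^{ABC}a^B_\mu a^C_\nu .
\end{equation}
It is thus bilinear in $\chi,\bar\chi,\Phi$ and $\cD_\mu\Phi$. The one-loop insertion of $\Op$ is the Gaussian average of $\Op^{(2)}$ with the Lagrangian \eqref{L2}. For this reason a finite list of two-point contractions determines the map for every operator.

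\section{Master formula}\label{sec:master}

\subsection{Statement}

The dependence on $\omega$ enters through
\begin{equation}
E=[\omega,M]-i\slashed D\omega,\qquad w=\omega E=\fm+\slashed b,\qquad
\fm=M-\omega M\omega,\qquad b_\mu=-i\omega D_\mu\omega .
\end{equation}
These quantities anticommute with $\omega$ and vanish in NDR. A check, as in $\check E$, denotes the replacement $\bar\gamma^\mu\to-\bar\gamma^\mu$, so that $\hat\gamma^\mu E=\check E\hat\gamma^\mu$. We also define $\gamma_\omega^\mu=\bar\gamma^\mu+\omega\hat\gamma^\mu$ and
\begin{align}
U&=M^2-\tfrac12\sigma^{\mu\nu}F_{\mu\nu}-i\slashed DM,\\
\Sigma&=M^3+\tfrac12D^2M+\gamma^\mu\big(\tfrac13D^\nu F_{\nu\mu}+\tfrac i2[D_\mu M,M]\big)-\tfrac14\sigma^{\mu\nu}\{F_{\mu\nu},M\},\label{Sigma}\\
\cS&=\tfrac12\omega(\check UE+EU)+\tfrac16\omega D^2E+\tfrac16\omega E\check EE\nonumber\\
&\quad-\tfrac12M\check EE-\tfrac i3\gamma^\mu(D_\mu\check E)E-\tfrac i6\gamma^\mu\check ED_\mu E .\label{S}
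\end{align}
The contractions involving fermionic fluctuations are
\begin{align}
[\chi\bar\chi]&=-\Sigma+\tfrac N2\cS-\tfrac14(\gamma_\omega^\rho\Xi_I)(\bar\Xi^I\gamma_{\omega\rho}),\label{c1}\\
[\chi\otimes\chi]&=\tfrac14(\gamma_\omega^\rho\Xi_I)\otimes(\gamma_{\omega\rho}\Xi^I),\label{c2}\\
[\chi\,\Phi]&=\big(\tfrac12\slashed Q+M-\tfrac N4w\big)\Xi,\label{c3}\\
[\chi\,Q_\mu\Phi]&=\Big\{\tfrac1{12}\gamma^\nu\{Q_\nu,Q_\mu\}+\tfrac1{12}\gamma_\mu Q^2+\tfrac12MQ_\mu-\tfrac14\gamma_\mu(U+X)+\tfrac i4\gamma^\nu(F_{\nu\mu}-\cF_{\nu\mu})\nonumber\\
&\qquad-\tfrac N{24}\big(4wQ_\mu+2i(D_\mu w)-2b_\mu w-\gamma_\mu\check ww\big)\Big\}\Xi,\label{c4}
\end{align}
together with their Dirac conjugates. The contractions of two bosons are
\begin{align}
[\Phi^I\Phi^J]&=-X^{IJ},\label{c5}\\
[\cD_\mu\Phi^I\,\Phi^J]&=iZ_\mu^{IJ}+\tfrac i4\big(\bar\Xi^I\gamma_\mu\Xi^J-\bar\Xi^J\gamma_\mu\Xi^I\big),\label{c6}\\
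[\cD_\mu\Phi^I\,\cD_\nu\Phi^J]&=-Z^{IJ}_{\mu\nu}-\bar\Xi^IV_{\mu\nu}\Xi^J-\bar\Xi^JV_{\nu\mu}\Xi^I .\label{c7}
\end{align}
Writing $\bar\Xi\Ql_\mu=i\cD_\mu\bar\Xi$ and $j_\mu=\cD^\nu\cF_{\mu\nu}$, the tensors in these equations are
\begin{align}
V_{\mu\nu}&=\tfrac14\big(g_{\mu\nu}M+\Ql_\mu\gamma_\nu-\gamma_\mu Q_\nu\big)-\tfrac1{24}(Ng_{\mu\nu}+2\hat g_{\mu\nu})w\nonumber\\
&\quad+\tfrac1{12}\big(g_{\mu\nu}\gamma^\rho+\delta_\mu^\rho\gamma_\nu+\delta_\nu^\rho\gamma_\mu\big)(Q-\Ql)_\rho,\label{V}\\
Z_\mu&=\tfrac i2\cD_\mu X+\tfrac16j_\mu,\\
Z_{\mu\nu}&=g_{\mu\nu}\big(\tfrac14X^2+\tfrac1{12}\cD^2X-\tfrac1{24}\cF_{\rho\sigma}\cF^{\rho\sigma}\big)+\tfrac1{12}\{\cD_\mu,\cD_\nu\}X+\tfrac1{12}\{\cF_{\mu\rho},\cF_\nu{}^\rho\}\nonumber\\
&\quad-\tfrac i4\{\cF_{\mu\nu},X\}+\tfrac i{12}(\cD_\mu j_\nu-\cD_\nu j_\mu).
\end{align}

Let $[\Op^{(2)}]$ be $\Op^{(2)}$ with each pair of fluctuations replaced by its contraction. When a bilinear $\bar\chi\mathcal V\chi$ closes on itself, the first two terms of Eq.~\eqref{c1} give $\tr[\mathcal V\Pi(\Sigma-\frac N2\cS)]$. In each scheme, form
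\begin{equation}\label{R}
R=\tr\big(\tfrac14X^2-\tfrac1{24}\cF_{\mu\nu}\cF^{\mu\nu}\big)+\bar\Xi_I[\chi\Phi^I]+[\Op^{(2)}].
\end{equation}
For NDR one takes $\omega=1$ and $d$-dimensional Dirac matrices. For BMHV all Dirac matrices other than $\gamma_\omega$ are four-dimensional. On each fermion line, the hatted matrices are anticommuted next to each other and replaced by their normalized trace, e.g.\ $\hat\gamma^\mu\to0$ and $\hat\gamma^\mu\hat\gamma^\nu\to\hat g^{\mu\nu}$. This turns $R$ into a polynomial in $N$. Our main result is
\begin{equation}\label{master}
\boxed{\ \Delta\Lag=\Delta\Lag_{\det}-2\kappa\,\frac{\partial}{\partial N}\big(R_{\rm NDR}-R_{\rm BMHV}\big)\Big|_{N=0}\ }
\end{equation}
where the closed fermion loops without $\Op$ contribute
\begin{equation}\label{det}
\Delta\Lag_{\det}=-\frac\kappa{96}\tr\big[12\,U\check EE+2\check ED^2E+(\check EE)^2\big]+\frac\kappa3\,\mathcal K .
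\end{equation}
This trace runs over Dirac and flavour indices. The last term is Bardeen's counterterm \cite{Bardeen}. For $\Omega=1$, in terms of the one-forms $A_{L,R}=A^A_\mu t^A_{L,R}\,dx^\mu$ and with $dx^\mu dx^\nu dx^\rho dx^\sigma\to\varepsilon^{\mu\nu\rho\sigma}$, it reads
\begin{equation}\label{bardeen}
\mathcal K=\tr\Big[-(dA_L+dA_R)(A_LA_R-A_RA_L)+i\big(A_L^3A_R-A_R^3A_L+\tfrac12A_LA_RA_LA_R\big)\Big].
\end{equation}

In BMHV$_d$ the first term of Eq.~\eqref{R} cancels against its NDR counterpart, as do the $\Xi$-independent terms of Eqs.~\eqref{c5}--\eqref{c7}. Other evanescent conventions in NDR are also easily accommodated. If $R_{\rm NDR}$ contains $r\,\mathcal T$ for a Dirac structure $\mathcal T$, and the evanescent operator is chosen as $\mathcal T-(c_0+c_1\epsilon)\mathcal Q$ instead of $\mathcal T-c_0\mathcal Q$, one adds $\kappa rc_1\mathcal Q$ to $\Delta\Lag$.

\subsection{Derivation of the contractions}

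\paragraph{Reduction to poles.}
At non-exceptional external momenta a one-loop integral has at most a simple pole, which is ultraviolet and local. The numerators in the two schemes agree when all hatted objects are deleted. In their difference, integration turns powers of $\hat k$ into products of $\hat g$. We expand the hatted matrices on each line in antisymmetrized products. Products of nonzero rank are evanescent, so their poles are subtracted and their finite parts vanish in four dimensions. The rank-zero part is the normalized trace, and it leaves a polynomial in $N$ without constant term. Only its linear term survives, through $N/\epsilon=-2$.

The difference is therefore fixed by the terms of degree $-4$ in the large-$k$ expansion, for which
\begin{equation}
\int\!\frac{d^dk}{(2\pi)^d}\Big\{\frac1{k^4},\ \frac{k_\mu k_\nu}{k^6},\ \frac{k_\mu k_\nu k_\rho k_\sigma}{k^8}\Big\}\to\frac{i\kappa}\epsilon\Big\{1,\ \frac{g_{\mu\nu}}d,\ \frac{g_{\mu\nu}g_{\rho\sigma}+g_{\mu\rho}g_{\nu\sigma}+g_{\mu\sigma}g_{\nu\rho}}{d(d+2)}\Big\}.
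\end{equation}
The denominators are common to both schemes and multiply a difference of order $N$, so we may put $d=4$ in them. We denote the resulting average, without the factor $i\kappa/\epsilon$, by $\langle\cdot\rangle_k$. To first order in $N$,
\begin{equation}\label{avg}
\Big\langle\frac{\hat k^2}{k^6}\Big\rangle_k=\frac N4,\qquad
\Big\langle\frac{\hat k^2k_\mu k_\nu}{k^8}\Big\rangle_k=\frac{Ng_{\mu\nu}+2\hat g_{\mu\nu}}{24},\qquad
\Big\langle\frac{\hat k^4}{k^8}\Big\rangle_k=\frac N{12}.
\end{equation}
The brackets $[\,\cdot\,]$ are the coefficients of $\kappa/\epsilon$ in the propagators at coincident points, evaluated in this way.

\paragraph{Power counting.}
Let $G=(Q^2-X)^{-1}$. In Eq.~\eqref{L2} we shift $\chi\to\chi-K_\omega^{-1}\Xi_I\Phi^I$. This decouples $\chi$ and adds $-\Phi\bar\Xi K_\omega^{-1}\Xi\Phi$ to the bosonic action. Hence
\begin{align}
\langle\chi(x)\Phi^I(x')\rangle&=-i\int_yK_\omega^{-1}(x,y)\,G^I{}_J(x',y)\,\Xi^J(y)+\dots,\label{mixed}\\
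\langle\Phi\Phi\rangle&=iG+i\big(G\bar\Xi K_\omega^{-1}\Xi G+\text{transpose}\big)+\dots,\label{bos}
\end{align}
and $\langle\chi\bar\chi\rangle$ is $iK_\omega^{-1}$ plus the contraction of the two shifts. Each $\Xi$ has dimension $3/2$, and the contractions we need have dimension at most four. Terms with three or more $\Xi$ thus have no pole.

For the same reason, the effective action without $\Op$ has three divergent parts. The first is the fermion determinant, treated in Sec.~\ref{sec:det}. The second is $\frac i2\Tr\log(Q^2-X)$, whose pole is $\kappa/\epsilon$ times the first term of Eq.~\eqref{R} \cite{tHooft}. The third is $-\langle\Phi\bar\Xi K_\omega^{-1}\Xi\Phi\rangle=\int\bar\Xi_I\langle\chi\Phi^I\rangle$. This establishes the form of Eq.~\eqref{master}, and it remains to compute the brackets.

\paragraph{The boson propagator.}
We use the standard coincidence limits for an operator of Laplace type \cite{BV}. In our conventions they state that the poles of
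\begin{equation}\label{BV}
\langle x|G|x\rangle,\quad\langle x|Q_\mu G|x\rangle,\quad\langle x|Q_\mu GQ_\nu|x\rangle
\qquad\text{are}\qquad \frac{i\kappa}\epsilon X,\quad\frac{i\kappa}\epsilon Z_\mu,\quad\frac{i\kappa}\epsilon Z_{\mu\nu}.
\end{equation}
They give the $\Xi$-independent terms in Eqs.~\eqref{c5}--\eqref{c7}.

At separated points we write a kernel as $\int_ke^{-ik(x-y)}f(x,k)$ times the straight Wilson line from $y$ to $x$, and call $f$ its symbol. Acting on the Wilson line, $Q_\mu$ gives $-\frac12\cF_{\mu\nu}(x-y)^\nu$ at lowest order, and $(x-y)^\nu$ acts on symbols as $-i\partial/\partial k_\nu$. Up to dimension two in the background,
\begin{equation}\label{symG}
G:\ \ \frac1{k^2}+\frac X{k^4},\qquad\quad Q_\mu G:\ \ \mathsf g_\mu(k)=\frac{k_\mu}{k^2}+\frac{k_\mu X-i\cF_{\mu\nu}k^\nu}{k^4}.
\end{equation}

\paragraph{The fermion propagator.}
Since $\kh$ anticommutes with $\slashed P$ and $\omega^2=1$,
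\begin{equation}\label{square}
K_\omega\,(\slashed P+M+\omega\kh)=P^2+\hat k^2-U+\kh E .
\end{equation}
We invert this in powers of $E$, with $\cG=(P^2+\hat k^2-U)^{-1}$. A BMHV line has no hatted matrices in its vertices, so on a line with a single $K_\omega^{-1}$ only the part even in $\kh$ matters. That part is
\begin{equation}\label{dK}
K_\omega^{-1}-K_1^{-1}\simeq-\hat k^2\,\omega\check\cG E\cG+\hat k^2(\slashed P+M)\cG\check E\check\cG E\cG-\hat k^4\,\omega\check\cG E\cG\check E\check\cG E\cG+O(E^4).
\end{equation}
To find its symbol we use $[\cG,E]=-2i\,k\cdot DE/k^4+\dots$, together with $\omega D_\mu E=D_\mu w+ib_\mu w$ and $\check EE=-\check ww$. For $K_1^{-1}$ we use Eq.~\eqref{symG} with $X\to U$. Up to dimension two, the symbol of $K_\omega^{-1}$ is then
\begin{equation}\label{symK}
\mathsf s(k)=\frac{\slashed k+M}{k^2}+\frac{\slashed kU-i\gamma^\mu F_{\mu\nu}k^\nu-\hat k^2w}{k^4}+\frac{\hat k^2}{k^6}\Big[2ik^\mu(D_\mu w+ib_\mu w)-\slashed k\check ww\Big].
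\end{equation}

\paragraph{Mixed contractions.}
In Eq.~\eqref{mixed} we expand $\Xi(y)$ covariantly around $x$. This gives
\begin{equation}
[\chi\Phi]=\big\langle\mathsf s(k+Q)/k^2\big\rangle_k\,\Xi,\qquad
[\chi\,Q_\mu\Phi]=\big\langle\mathsf s(k+Q)\,\mathsf g_\mu(-k)\big\rangle_k\,\Xi,
\end{equation}
where the powers of $Q$ are symmetrized and act on $\Xi$. The first average is $(1-\frac12)\slashed Q+M-\frac N4w$, which is Eq.~\eqref{c3}. In the second, the term $-k_\mu/k^2$ of $\mathsf g_\mu(-k)$ multiplies the successive terms of Eq.~\eqref{symK} to give
\begin{gather}
\tfrac12\slashed QQ_\mu+\tfrac14\gamma_\mu Q^2-\tfrac16(\gamma_\mu Q^2+2\slashed QQ_\mu),\qquad\tfrac12MQ_\mu,\qquad-\tfrac14\gamma_\mu U+\tfrac i4\gamma^\nu F_{\nu\mu},\nonumber\\
-\tfrac N6wQ_\mu,\qquad-\tfrac N{24}\big[2i(D_\mu w+ib_\mu w)-\gamma_\mu\check ww\big].
\end{gather}
In the second line we used that $\mu$ is four-dimensional wherever this contraction occurs in BMHV. The remaining term of $\mathsf g_\mu(-k)$ multiplies $\slashed k/k^2$ and gives $-\frac14\gamma_\mu X-\frac i4\gamma^\nu\cF_{\nu\mu}$. The sum is Eq.~\eqref{c4}.

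\paragraph{Terms with two external fermions.}
With one derivative, the second term of Eq.~\eqref{bos} requires only $\langle k_\mu\slashed k/k^6\rangle_k=\gamma_\mu/4$. The transposed term has the opposite momentum flow, and we obtain Eq.~\eqref{c6}. With two derivatives we need
\begin{equation}
V_{\mu\nu}=\Big\langle\frac{(k+\Ql)_\mu}{(k+\Ql)^2}\;\mathsf s(k)\;\frac{(k-Q)_\nu}{(k-Q)^2}\Big\rangle_k .
\end{equation}
Expanding to first order in $Q,\Ql,M$ and $w$ gives Eq.~\eqref{V}.

The contraction of the two shifts in $\langle\chi\bar\chi\rangle$ diverges logarithmically. Its integrand is $i(k\cdot\gamma_\omega\Xi_I)(\bar\Xi^Ik\cdot\gamma_\omega)/k^6$, which gives the last term of Eq.~\eqref{c1}. In $\langle\chi\otimes\chi\rangle$ the two fermion momenta are opposite, which gives Eq.~\eqref{c2}.

\paragraph{The fermion propagator at coincident points.}
Applying Eq.~\eqref{BV} to $(\slashed P+M)\cG$ gives $\Sigma=MU+\frac i2\slashed DU+\frac16\gamma^\mu D^\nu F_{\mu\nu}$. This becomes Eq.~\eqref{Sigma} on using the Bianchi identity and $\slashed D\slashed DM=D^2M-\frac12\sigma^{\mu\nu}[F_{\mu\nu},M]$.

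Next we evaluate the three terms of Eq.~\eqref{dK} at dimension three. In the first, a momentum $p$ entering through $E$ gives
\begin{equation}
\Big\langle\hat k^2\Big(-\frac{p^2}{k^6}+\frac{4(k\cdot p)^2}{k^8}\Big)\Big\rangle_k=-\frac N{12}p^2 .
\end{equation}
Its covariant form is $\frac N{12}D^2E$, since no Lorentz scalar is linear in the commutator of two derivatives. In the second, let $p_1$ and $p_2$ enter through $\check E$ and $E$. The part containing $\slashed P$ gives
\begin{equation}
\Big\langle\frac{\hat k^2(\bar k+p_1+p_2)_\mu}{(k+p_1+p_2)^2(k+p_2)^2k^2}\Big\rangle_k=\frac N4(p_1+p_2)_\mu-\frac N{12}(p_1+2p_2)_\mu .
\end{equation}
Insertions of $U$ and $M$, and the third term, follow directly from Eq.~\eqref{avg}. The total is
\begin{equation}
N\Big[-\tfrac14\omega(\check UE+EU)-\tfrac1{12}\omega D^2E+\tfrac14M\check EE+\tfrac i6\gamma^\mu(D_\mu\check E)E+\tfrac i{12}\gamma^\mu\check ED_\mu E-\tfrac1{12}\omega E\check EE\Big],
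\end{equation}
which equals $-\frac N2\cS$. The propagator and the integral each supply a factor $i$, and this completes Eq.~\eqref{c1}.

\subsection{Closed loops without an operator}\label{sec:det}

Under a change of the bosonic background, the fermion loop varies by $-i\Tr(\delta K\,\Pi K_\omega^{-1})$. In BMHV this is the variation of a determinant. In NDR it is the loop read at the varied vertex, and we have to show that it is integrable. By Eq.~\eqref{c1} the difference between the two is
\begin{equation}\label{var}
-\kappa\int d^4x\,\tr(\delta K\,\Pi\,\cS).
\end{equation}

The part without $\gamma_5$ is in both schemes the variation of $-\frac i2\Tr\log K_\omega$. This functional is even in $M$, because a trace of an odd number of Dirac matrices vanishes. It therefore equals $-\frac i4\Tr\log$ of the operator \eqref{square}, whose $E$-dependent terms are
\begin{equation}
\tfrac i8\Tr\big(\hat k^2\cG\check E\check\cG E\big)+\tfrac i{16}\Tr\big(\hat k^2\cG\check E\check\cG E\big)^2+\dots
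\end{equation}
The averages used above turn them into $\frac\kappa4\tr\big[\frac12U\check EE+\frac1{12}\check ED^2E+\frac1{24}(\check EE)^2\big]$. This is the BMHV loop minus the NDR loop, so its negative is the first term of Eq.~\eqref{det}.

The part with $\gamma_5$ needs four Dirac matrices, and $\cS$ contains at most three. Only $\delta K=\delta\slashed A$ and the rank-three part $\cS_3$ contribute, and the latter cannot contain $M$. We extract it by replacing $\gamma^\mu\to dx^\mu$. Then $U,\check U\to-iF$ with $F=dA-iA^2$, while $E=-\check E\to\omega b$ and $DE\to-[F,\omega]$. Equation~\eqref{S} gives
\begin{equation}
\cS_3=-\tfrac i2\omega\{F,E\}+\tfrac i3(DE)E-\tfrac i6E\,DE-\tfrac16\omega E^3=-\tfrac i6\big(\{2F+\omega F\omega,b\}+ib^3\big).
\end{equation}
For $\Omega=1$ we have $b=\mathrm{diag}(c,-c)$ with $c=A_L-A_R$. The odd part of the integrand in Eq.~\eqref{var} is then
\begin{equation}\label{odd}
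\frac\kappa3\tr\Big[\delta A_L\big(\{2F_L+F_R,c\}+ic^3\big)+\delta A_R\big(\{2F_R+F_L,c\}+ic^3\big)\Big].
\end{equation}
On the other hand, varying $A_L$ in Eq.~\eqref{bardeen} gives, up to a total derivative,
\begin{align}
\delta\mathcal K&=\tr\delta A_L\Big[\{dA_R,c\}-2\{dA_L,A_R\}+i\big(\{A_L^2,A_R\}-A_LA_RA_L+A_RA_LA_R+A_R^3\big)\Big]\nonumber\\
&=\tr\delta A_L\Big[\{2F_L+F_R,c\}+ic^3-2\{F_L,A_L\}-iA_L^3\Big].
\end{align}
Since $\mathcal K$ is odd under $L\leftrightarrow R$, Eq.~\eqref{odd} equals
\begin{equation}
\frac\kappa3\,\delta\mathcal K-\frac\kappa3\tr\Big[\eta\,\delta A\big(2\{F,A\}+iA^3\big)\Big].
\end{equation}
The last term is the Bardeen--Zumino current \cite{BZ}, which vanishes by Eq.~\eqref{anom}. The NDR loop is therefore integrable, which means that it is the same whichever vertex it is read from. This proves Eq.~\eqref{det} and completes the derivation of Eq.~\eqref{master}.

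\subsection{Counterterms and shifts}\label{sec:split}

The functional $\Gamma^{(1)}_{\rm NDR}$ is invariant under background gauge transformations. For open lines, bosonic loops and traces read at $\Op$ this is manifest, because $K_1$, the vertices and $\Pi$ are covariant. For the remaining loop the first derivative $-i\Tr(\delta K\,\Pi K_1^{-1})$ is covariant. The gauge variation of the loop is thus independent of the fields, and it vanishes when they do.

Let $\Lag_{\rm ct}$ be any set of counterterms restoring background gauge invariance in BMHV. It follows that $\Delta\Lag_0=\Delta\Lag-\Lag_{\rm ct}$ is gauge invariant. After canonical normalization and reduction to a physical basis, $\Delta\Lag_0$ gives the shifts $\Delta C=C_{\rm BMHV}-C_{\rm NDR}$. The sign convention is that of Ref.~\cite{DGO}.

The split of $\Delta\Lag$ into these two parts is a convention, since $\Lag_{\rm ct}$ is fixed only up to invariants. For explicit shifts we define $\Delta\Lag_0$ in two steps. We first set $b_\mu=0$, so that $\omega$ commutes with $D_\mu$ and $F_{\mu\nu}$ and $\mathcal K$ is dropped. We then discard the terms in which $\Omega$ does not cancel by unitarity. For $g_1=g_2=0$ the first step is empty and the second is the prescription of Ref.~\cite{DGO}. With this rule Eq.~\eqref{S} reduces to
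\begin{equation}\label{S0}
\cS_0=\tfrac56M^3+\tfrac16D^2M+\tfrac i3[\slashed DM,M]-\tfrac14\sigma^{\mu\nu}\{F_{\mu\nu},M\}.
\end{equation}

\section{Examples}\label{sec:ex}

From now on we use BMHV$_d$ unless stated otherwise. In the SMEFT we pair $q$ with $(u,d)$ and $\ell$ with $(\nu_R,e)$, where $\nu_R$ is sterile. The Yukawa Lagrangian is $-(\bar qy_uu\widetilde H+\bar qy_ddH+\bar\ell y_eeH+\text{h.c.})$, and $V=m_H^2|H|^2+\lambda|H|^4$.

\subsection{Renormalizable interactions}

Three terms of $\bar\Xi_I[\chi\Phi^I]$ differ between the schemes. They come from the hatted gauge vertices, from the mixing in Eq.~\eqref{conn}, and from $w$:
\begin{equation}
R_{\rm NDR}-R_{\rm BMHV}=N\,\bar\psi\Big(\tfrac i2C_2\slashed D-t^AMt^A+\tfrac i2z\,[Y_av^A_a,t^A]\Big)\psi+\tfrac N4\,\bar\Xi_Iw\,\Xi^I ,
\end{equation}
with $C_2=t^At^A$. Gauge invariance implies $Y_av_a^A=-i[t^A,M]$, and so
\begin{equation}\label{ren}
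\Delta\Lag=\Delta\Lag_{\det}+\kappa\,\bar\psi\Big(-iC_2\slashed D-\tfrac12Y_awY_a+t^A(2M+2\fm-\slashed b)t^A+z\,[t^A,[t^A,M]]\Big)\psi .
\end{equation}
In the Standard Model the $\bar qd$ block of $Y_aMY_a$ is $-y_uy_u^\dagger y_dH$. This term gives $\Delta y_d=-y_uy_u^\dagger y_d/(32\pi^2)$, in agreement with Eq.~(3.4) of Ref.~\cite{DGO}.

The non-invariant terms can be tested in chiral QED with sterile partners. For a fermion of charge $e$ one has $b_\mu=\pm eA_\mu$, so that $\tr(\check EE)^2=8e^4(A^2)^2$ and $\tr\check ED^2E=8e^2A\cdot\partial^2A-8e^4(A^2)^2$. Each fermion thus contributes
\begin{equation}
\Delta\Lag=\kappa\Big(-\frac{e^2}6A\cdot\partial^2A+\frac{e^4}{12}(A^2)^2+e^2\bar\psi i\slashed\partial\psi\Big)-2\kappa e^2\bar\psi i\slashed D\psi .
\end{equation}
The bracket is the Feynman-gauge counterterm of Ref.~\cite{chiQED}, and the remainder is invariant.

In BMHV$_4$ the first term of Eq.~\eqref{R} no longer cancels. Its pure gauge part gives $\Delta\Lag=\frac\kappa{12}g^2C_AF^A_{\mu\nu}F^{A\mu\nu}$, or $\Delta g=\kappa g^3C_A/6$. This is the shift familiar from the conversion to dimensional reduction \cite{MV}.

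\subsection{Four-fermion operators}

Take $\Op=(\bar\psi\gamma^\mu\cA\psi)(\bar\psi\gamma_\mu\cB\psi)$ with flavour matrices $\cA,\cB$. The first two terms of Eq.~\eqref{c1}, with $\hat\gamma^\mu\Sigma\hat\gamma_\mu=N\check\Sigma$, give
\begin{equation}\label{peng}
\Delta\Lag\supset\kappa\,\bar\psi\cA\big(\gamma^\mu\cS\gamma_\mu+2\check\Sigma\big)\cB\psi-\kappa\tr(\gamma^\mu\cA\Pi\cS)\,\bar\psi\gamma_\mu\cB\psi+(\cA\leftrightarrow\cB).
\end{equation}
For $b_\mu=0$, the terms with two derivatives and no Dirac matrix in the first bracket are
\begin{equation}
\tfrac46D^2\fm+D^2M=\tfrac53D^2M-\tfrac23\,\omega(D^2M)\omega .
\end{equation}
Both coefficients agree with Eq.~(3.5) of Ref.~\cite{DGO}. The term $2M^3$ in $2\check\Sigma$ reproduces the relation between top masses in Ref.~\cite{fourtop}.

Gauge-boson exchange follows from the $\Xi$ terms of Eqs.~\eqref{c1} and \eqref{c2}. Within one current, $\cA$ is replaced by $\frac14(2+N)^2t^A\cA t^A$ in NDR and by $t^A(\cA+\frac N2\omega\cA\omega)t^A$ in BMHV. Between the currents only NDR depends on $N$, through
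\begin{equation}
\gamma^\mu\gamma^\rho\gamma^\nu\otimes\gamma_\mu\gamma_\rho\gamma_\nu=\gamma^{[\mu}\gamma^\rho\gamma^{\nu]}\otimes\gamma_{[\mu}\gamma_\rho\gamma_{\nu]}+(10+3N)\,\gamma^\mu\otimes\gamma_\mu .
\end{equation}
Reversing the order on one line changes only the sign of the first term. Summing all attachments gives, for any chiral gauge group,
\begin{align}
\Delta\Lag\supset{}&\kappa\Big[\big(\bar\psi\gamma^\mu t^A(\omega\cA\omega-2\cA)t^A\psi\big)(\bar\psi\gamma_\mu\cB\psi)+(\cA\leftrightarrow\cB)\Big]\nonumber\\
&+\tfrac32\kappa\,(\bar\psi\gamma^\mu[\cA,t^A]\psi)(\bar\psi\gamma_\mu[\cB,t^A]\psi).
\end{align}

\subsection{Higgs-current operators}

Take $\Op=\bar\psi\gamma^\mu J_a\psi\,D_\mu\phi_a$ with $J_a$ linear in $\phi$. Dipole operators can arise only from terms with two fermions and one scalar. In $\Delta\Lag_0$ such terms come from the hatted component of Eq.~\eqref{c4} alone:
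\begin{equation}
\Delta\Lag_0\supset i\kappa\,\bar\psi J_a\big(\tfrac16Y_aD^2-\tfrac14\sigma^{\mu\nu}F_{\mu\nu}Y_a\big)\psi+\text{h.c.}
\end{equation}
We write $D^2=\slashed D^2+\frac12\sigma^{\mu\nu}F_{\mu\nu}$. The equation of motion turns the $\slashed D^2$ term into operators with more scalars, so the dipole part is
\begin{equation}\label{dip}
i\kappa\,\bar\psi J_a\sigma^{\mu\nu}\big(\tfrac1{12}Y_aF_{\mu\nu}-\tfrac14F_{\mu\nu}Y_a\big)\psi+\text{h.c.}
\end{equation}
The $\bar qd$ block of $iJ_aY_a$ is $(C_{Hq}^{(1)}+3C_{Hq}^{(3)})y_dH$. The vector-like quark model of Ref.~\cite{DGO} has $C_{Hq}^{(1)}=-C_{Hq}^{(3)}=y_Ty_T^\dagger/(4M_T^2)$, and we find
\begin{equation}
\Delta C_{dG}=\frac{g_3\,y_Ty_T^\dagger y_d}{192\pi^2M_T^2},
\end{equation}
in agreement with Eq.~(5.10) of that paper.

\section{Results}\label{sec:res}

\subsection{Electroweak shifts in the SMEFT}

We now restore $g_1$ and $g_2$ and use the split of Sec.~\ref{sec:split}. For $f=e,u,d$, let $h_L,h_R$ be the hypercharges of the doublet and the singlet, and $N_f=1,3,3$ the number of colours. We set $s_e=s_d=1$, $s_u=-1$ and $\gamma_H=\sum_fN_f\tr(y_f^\dagger y_f)$.

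\paragraph{Renormalizable couplings.}
For $b_\mu=0$, Eq.~\eqref{det} becomes the flavour trace $\kappa\tr[\frac12M^2\fm^2-\frac1{12}(D\fm)^2-\frac1{24}\fm^4]$. Its $\Omega$-independent part is
\begin{equation}
\kappa\tr\big[\tfrac5{12}M^4-\tfrac16(D_\mu M)^2\big]=\tfrac56\kappa\sum_fN_f\tr(y_f^\dagger y_f)^2\,|H|^4-\tfrac13\kappa\gamma_H|D_\mu H|^2 .
\end{equation}
Together with Eq.~\eqref{ren}, this requires the rescalings $H\to(1+\kappa\gamma_H/6)H$ and $\psi\to(1+\kappa C_2/2)\psi$. We use $\{C_2,M\}=2t^AMt^A+\frac14(g_1^2+3g_2^2)M$. At zeroth order in the Wilson coefficients the gauge couplings are unchanged, and
\begin{align}
\Delta y_u&=\kappa\big(\delta-\tfrac12y_dy_d^\dagger-4g_3^2-\tfrac13g_1^2\big)y_u,\nonumber\\
\Delta y_d&=\kappa\big(\delta-\tfrac12y_uy_u^\dagger-4g_3^2+\tfrac16g_1^2\big)y_d,\qquad\quad\delta=\tfrac16\gamma_H+\tfrac\zeta8(g_1^2+3g_2^2),\\
\Delta y_e&=\kappa\big(\delta-\tfrac32g_1^2\big)y_e .\nonumber
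\end{align}
The dependence on $\zeta$ is invisible at $g_1=g_2=0$. It shows that a BMHV Yukawa coupling, defined by removing the spurion-dependent terms, must be quoted together with the gauge fixing.

\paragraph{Bosonic operators.}
In BMHV$_d$, terms without external fermions come only from closed fermion loops. For $\Op=\bar\psi\mathcal V\psi$ they are $-\kappa\tr(\mathcal V\Pi\cS_0)$. Equation~\eqref{S0} shows that the operators with three field strengths are not shifted. It also shows that the shifts of $C_H$, $C_{H\Box}$ and $C_{HD}$ do not depend on the gauge couplings, so their values at $g_1=g_2=0$ are exact.

Field strengths are produced only by the dipoles, $\Op=\bar\psi_L\sigma^{\mu\nu}T_{\mu\nu}\psi_R+\text{h.c.}$ The Dirac trace gives
\begin{equation}\label{tens}
\Delta\Lag_0\supset\kappa\tr\Big(T^{\mu\nu}\{F_{\mu\nu}+i\widetilde F_{\mu\nu},M\}_{RL}\Big)+\text{h.c.}
\end{equation}
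Define $\cC_X=C_{HX}-iC_{H\widetilde X}$ for $X=G,W,B$, and similarly $\cC_{WB}=C_{HWB}-iC_{H\widetilde WB}$. With $c_{fX}=\tr(C_{fX}y_f^\dagger)$, and including the rescaling of $H$, the complete shifts are
\begin{align}
\Delta\cC_G&=\kappa\Big[\tfrac13\gamma_H\cC_G+2g_3(c_{uG}+c_{dG})\Big],\label{CG}\\
\Delta\cC_W&=\kappa\Big[\tfrac13\gamma_H\cC_W+g_2\textstyle\sum_fN_fc_{fW}\Big],\\
\Delta\cC_B&=\kappa\Big[\tfrac13\gamma_H\cC_B+2g_1\textstyle\sum_fN_f(h_L+h_R)c_{fB}\Big],\\
\Delta\cC_{WB}&=\kappa\Big[\tfrac13\gamma_H\cC_{WB}+\textstyle\sum_fs_fN_f\big(g_2c_{fB}+2g_1(h_L+h_R)c_{fW}\big)\Big].
\end{align}

\paragraph{Dipole operators.}
We evaluate Eq.~\eqref{dip} using $\tau^I\tau^J\tau^I=-\tau^J$. Let $C^{(1,3)}$ stand for $C^{(1,3)}_{H\ell}$ or $C^{(1,3)}_{Hq}$, and put $\rho_d=y_uC_{Hud}$, $\rho_u=y_dC_{Hud}^\dagger$, $\rho_e=0$. For quarks, $h_R'$ is the hypercharge of the other singlet. The Higgs-current operators contribute
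\begin{align}
\Delta C_{fG}&\supset-\frac{\kappa g_3}6\Big[(s_fC^{(1)}+3C^{(3)})y_f-s_fy_fC_{Hf}-\rho_f\Big]\qquad(f=u,d),\\
\Delta C_{fW}&\supset-\frac{\kappa g_2}{24}\Big[3(s_fC^{(1)}-C^{(3)})y_f+s_fy_fC_{Hf}+\rho_f\Big],\\
\Delta C_{fB}&\supset\frac{\kappa g_1}{12}\Big[(h_R-3h_L)(s_fC^{(1)}+3C^{(3)})y_f\nonumber\\
&\qquad\qquad+(3h_R-h_L)s_fy_fC_{Hf}+(3h_R'-h_L)\rho_f\Big].
\end{align}
Two four-fermion operators shift the lepton dipoles. The operator $\Op_{\ell e}$ enters through the tensor part of $2\check\Sigma$ in Eq.~\eqref{peng}. The operator $\Op^{(3)}_{\ell equ}$ enters through Eq.~\eqref{tens}, with $T_{\mu\nu}$ the lepton bilinear, for which $F$ and $i\widetilde F$ contribute equally. We obtain
\begin{align}
\Delta C_{eB}^{pr}&\supset\kappa g_1\Big(\tfrac34C_{\ell e}^{pstr}y_e^{st}-5\,C_{\ell equ}^{(3)prst}y_u^{st*}\Big),\\
\Delta C_{eW}^{pr}&\supset\kappa g_2\Big(-\tfrac14C_{\ell e}^{pstr}y_e^{st}+3\,C_{\ell equ}^{(3)prst}y_u^{st*}\Big).
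\end{align}

\subsection{Ambiguous traces}

In Ref.~\cite{DGO} the traces for $H^\dagger H\to GG$ were read from the vertex carrying $H$, or from the one carrying $H^\dagger$. The ambiguous contribution to $C_{H\widetilde G}$ then came out imaginary, whereas Eq.~\eqref{CG} gives a real shift. The formulation of Sec.~\ref{sec:frame} explains the difference.

The matrix $\eta\gamma_5$ commutes with the product of a four-dimensional vertex and $\bar{\slashed k}$. It anticommutes with the product of such a vertex and $\kh$. With only gluons attached, the two schemes differ only when an odd number of factors $\kh$ separates the dipole from the Yukawa vertex. Moving the reading point from one of these vertices to the other therefore reverses the sign of the $\varepsilon$-tensor term in $\Delta\Lag_0$.

A rule based on $H$ reads one diagram at the dipole and its conjugate at the Yukawa vertex. It gives $x-x^*$ where our rule gives $x+x^*$. Discarding the imaginary result amounts to averaging the two readings, and it removes the dipole contribution to $\Delta C_{H\widetilde G}$. The two results thus refer to different definitions of NDR. The gauge invariance of other readings is examined in Ref.~\cite{Ventura}.

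\section{Conclusions}\label{sec:concl}

We have derived the one-loop difference between NDR and BMHV for anomaly-free chiral gauge theories with one effective operator. It consists of the determinant term \eqref{det} and of the seven contractions \eqref{c1}--\eqref{c7}, combined in Eq.~\eqref{master}. This removes the restriction to $g_1=g_2=0$ from the SMEFT map and supplies the symmetry-restoring counterterms in the same step. Equation~\eqref{ren} also applies to ultraviolet models of the class considered here. It therefore gives the model-dependent part of the scheme change in matching calculations, which was identified in Ref.~\cite{DGO}.

The formula is linear in the Wilson coefficients, so double insertions of the Weinberg operator are not included. It assumes a background Feynman gauge and renormalizable interactions that conserve fermion number. It gives the off-shell Lagrangian for every operator of the Warsaw basis, but we have carried out the index contractions and the reduction to that basis only for the terms displayed above. Our comparisons with earlier work use printed formulas; we have not compared with the ancillary files of Refs.~\cite{DGO,FMT}.

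The remaining reduction is tree-level algebra. Once it is done, the method of Ref.~\cite{twoloop} can be applied to the electroweak two-loop running of Ref.~\cite{Born}, with due attention to its evanescent and reading-point conventions. A direct BMHV calculation would then test those conventions.

\end{document}
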